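\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Mixed pentagons and the pigeonhole principle]{Mixed pentagons in models of Peano Arithmetic and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{{\sf PA}}
\def\aca{{\sf ACA}_0}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\KK{{\mathcal K}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\XX{{\mathfrak X}}
\def\pent{{\mathbf N}_5}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\def\res{{\upharpoonright}}
\def\into{\longrightarrow}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\begin{abstract}
Schmerl proved that an elementary extension of a model of Peano Arithmetic whose
interstructure lattice is the pentagon must be an end extension or a cofinal
extension. We give a short, direct proof: a counterexample would have an elementary
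cut that violates the pigeonhole principle. No lattice representations are needed.
We also shorten the proof of his companion theorem that counterexamples do exist
when infinitely many predicates are added to the language.
\end{abstract}

\maketitle

Script letters $\MM,\NN,\KK,\ldots$ stand for models of Peano Arithmetic (\pa), and
$M,N,K,\ldots$ for their universes. The notation $\MM\prec\NN$ does not exclude
equality. An elementary extension $\NN$ of $\MM$ is an {\em end} extension
($\MM\prec_{\sf end}\NN$) if $M$ is an initial segment of $N$, a {\em cofinal}
extension ($\MM\prec_{\sf cf}\NN$) if $M$ is unbounded in $N$, and a {\bf mixed}
extension ($\MM\prec_{\sf mix}\NN$) in all other cases.

The models $\KK$ with $\MM\prec\KK\prec\NN$ form the {\em interstructure lattice}
$\Lt(\NN/\MM)$. Accounts of these lattices are given in \cite[Chap.~4]{ksbook} and
\cite{ak}. Our subject is the pentagon $\pent$, which consists of two chains
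$0<\ba<\bb<1$ and $0<\bc<1$ with $\ba\vee\bc=1$ and $\bb\wedge\bc=0$. Wilkie
\cite{wil} was the first to realize it.

\bigskip

{\sc Theorem 1} (Wilkie): {\em If $\MM$ is countable, then $\Lt(\NN/\MM)\cong\pent$
for some elementary end extension $\NN$ of $\MM$.}

\bigskip

A transfer theorem of Schmerl \cite{sch86} then yields cofinal extensions.

\bigskip

{\sc Corollary 2}: {\em If $\MM$ is countable and nonstandard, then
$\Lt(\NN/\MM)\cong\pent$ for some cofinal extension $\NN$ of $\MM$.}

\bigskip

Abdul-Quader \cite{aq} has recently extended Corollary~2 to all finite lattices.
The third kind of extension is ruled out by the main theorem of \cite{sch}, which
is applied in \cite{aq} to obtain a new obstruction to end extensions. Our purpose
is to give this theorem a simple proof.

\bigskip

{\sc Theorem 3} (Schmerl): {\em No mixed extension of a model of \pa\ has an
interstructure lattice isomorphic to $\pent$.}

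\bigskip

The proof in \cite{sch} converts the extension into a correct set of
representations of a ranked lattice, normalizes that set in several stages, proves
by induction that its members are ``thick'', and then contradicts Tarski's theorem
on truth. We stay inside $\NN$. The model $\cB$ corresponding to $\bb$ turns out to
be a cut, and it has an unbounded generating set that is coded by a set whose size
belongs to $B$. Counting definitions shows that no elementary cut is like this.

Let $\pa^*$ be \pa\ in the language with additional unary predicates
$U_0,U_1,\ldots$, with induction for all formulas of that language. Starred script
letters stand for its models. Schmerl \cite{sch} also showed that Theorem~3 fails
for $\pa^*$.

\bigskip

{\sc Theorem 4} (Schmerl): {\em If $\MM$ is countable and recursively saturated,
then there are $\MM^*\prec_{\sf mix}\NN^*$ such that $\MM^*$ expands $\MM$ and
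$\Lt(\NN^*/\MM^*)\cong\pent$.}

\bigskip

For Theorem~4 we keep Schmerl's construction. We replace the auxiliary lattices and
the inductions in his partition theorem by one application each of the infinite and
the finite Ramsey theorems.

Four sections follow. Section~1 has two lemmas about cuts, and Section~2 has the
partition theorem. Theorems~3 and~4 are proved in Sections~3 and~4. The whole proof
of Theorem~3 consists of Sections~1 and~3. Basic facts about \pa\ can be found in
\cite{kaye}. No result of \cite{sch} is assumed, and our references to that paper
are to its arXiv version dated December 28, 2022.

\section{Elementary Cuts}

Let $\MM\prec\NN$. An $\MM$-{\bf function} is a total function definable in $\NN$
with parameters from $M$. The model $\MM(x)$ generated by $x\in N$ over $\MM$
consists of the values at $x$ of the $\MM$-functions. If $\KK\prec\NN$, then any
element definable in $\NN$ from members of $K$ is in $K$. We identify $\NN$-finite
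sets and sequences with their codes, and $|P|$ is the size of $P$ as computed
in~$\NN$.

If $\KK\prec\NN$, let $\overline K=\{x\in N: x\le y\text{ for some }y\in K\}$. This
set is closed under pairing and under each Skolem function $t$, since $x\le y\in K$
implies $t(x)\le\max_{z\le y}t(z)\in K$. Hence
$\KK\prec_{\sf cf}\overline\KK\prec_{\sf end}\NN$. This is Gaifman's splitting of
the extension.

The first lemma and its proof are due to Blass \cite{blass}.

\bigskip

{\sc Lemma 1.1}: {\em Let $\MM\prec\NN$ and $b,c\in N$. If $b\in\overline{M(c)}$
and $c\in\overline{M(b)}$, then there is $z\in M(b)\cap M(c)$ such that $z\ge b$.}

\bigskip

{\it Proof}. Take an $\MM$-function $g$ such that $b\le g(c)$ and $c\le g(b)$. By
enlarging it, we can assume that $g$ is increasing and that $g(x)>x$ for all $x$.
In $\NN$, define $z_0=0$ and $z_{i+1}=g(z_i)$. Let $i\in M(b)$ be least such that
$b\le z_i$, and let $j\in M(c)$ be least such that $c\le z_j$. Since
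$c\le g(b)\le z_{i+1}$, we have $j\le i+1$, and likewise $i\le j+1$. Therefore $i$
is also in $M(c)$, and $z=z_i$ is as required. \qed

\bigskip

The second lemma is the source of the contradiction in Theorem~3.

\bigskip

{\sc Lemma 1.2}: {\em Let $\KK\prec_{\sf end}\NN$, and let $P$ be an $\NN$-finite
set such that $P\cap K$ generates $\KK$ and is unbounded in $K$. Then
$|P|\notin K$.}

\bigskip

{\it Proof}. Consider standard formulas with parameters from $P\cap K$. We claim
that for each such formula $\varphi(\bar x)$ and each $d\in K$, there is such a
formula $\delta(\bar x)$ that is $\Delta_0$ and satisfies
$$
\NN\models\forall\bar x\le d\,[\varphi(\bar x)\leftrightarrow\delta(\bar x)].
$$
Use induction on $\varphi$. Atomic formulas and connectives are trivial, so let
$\varphi$ be $\exists y\,\psi(\bar x,y)$. In $\NN$ there is a least $w\ge d$ such
that every $\bar x\le d$ having a witness $y$ has one with $y\le w$. This $w$ is
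definable from members of $K$, so there is $p\in P\cap K$ with $p\ge w$. If
$\delta'$ works for $\psi$ and $p$, then $\exists y\le p\;\delta'$ works for
$\varphi$ and $d$. This proves the claim.

Each $d\in K$ is defined by a formula with parameters from $P\cap K$. By the claim,
$d$ is the least solution of a standard $\Delta_0$ formula with parameters
from~$P$.

Now we count. Let $e=|P|$, which is nonstandard because $P\cap K$ is infinite.
Satisfaction for $\Delta_0$ formulas is definable in \pa\ \cite[Chap.~9]{kaye}. So
we can define in $\NN$, for $u<e$ and $\langle p_1,\ldots,p_e\rangle\in P^e$, the
value $F(u,\langle p_1,\ldots,p_e\rangle)$ to be the least $x$ such that $u$ is the
G\"odel number of a $\Delta_0$ formula satisfied by the assignment
$\langle x,p_1,\ldots,p_e\rangle$. If there is no such $x$, the value is $0$. The
range of $F$ has at most $e^{e+1}$ elements and, by the previous paragraph, it
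includes $K$. If $e$ were in $K$, the range would include $[0,e^{e+1}]$, contrary
to the pigeonhole principle in $\NN$. \qed

\bigskip

In the terminology of Kirby and Paris \cite{kp}, Lemma~1.2 implies that an
elementary cut generated by a bounded subset is semiregular. Its ingredients are
old. Schmerl's proof of Theorem~3 also bounds quantifiers by the terms of a coded
sequence, and counting definable elements is the method by which Paris and Kirby
\cite{pk} produced failures of collection. Coded cofinal sequences are related to
weak forms of saturation in \cite{ks84,ks87,kos}, and the lemma may well be
implicit in that work. What we contribute is the direct reduction of Theorem~3
to it.

\section{Canonical Functions for $\pent$}

This section is needed only for Theorem~4. If
$s=\langle s_1,\ldots,s_n\rangle\in\omega^n$ and $k\le n$, then
$s\res k=\langle s_1,\ldots,s_k\rangle$. The following is Schmerl's representation
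of $\pent$ \cite[Def.~2.1]{sch}, with the index shifted.

\bigskip

{\sc Definition 2.1}: Let $A_n=\{0,\ldots,n\}\times\omega^n$. For $r\in\pent$,
define $\pi_r$ on $A_n$ by
\begin{gather*}
\pi_0(i,s)=0,\qquad \pi_\ba(i,s)=i,\qquad \pi_\bb(i,s)=\langle i,s\res i\rangle,\\
\pi_\bc(i,s)=s,\qquad \pi_1(i,s)=\langle i,s\rangle.
\end{gather*}
A map $e:A_m\into A_n$ is an {\bf embedding} if
$\pi_r(x)=\pi_r(y)\Leftrightarrow\pi_r(e(x))=\pi_r(e(y))$ for all $r,x,y$. Its range
is a {\bf copy} of $A_m$. A function $F$ is {\bf canonical} on $X\subseteq A_n$,
with {\bf type} $r$, if $F(x)=F(y)\Leftrightarrow\pi_r(x)=\pi_r(y)$ for all
$x,y\in X$.

\bigskip

Embeddings can be composed, and $F$ is canonical on the range of $e$ iff $F\circ e$
is canonical on $A_m$. If $m\le n$, then padding with zeros embeds $A_m$ in $A_n$.
If $r\le r'$, then $\pi_r$ is a function of $\pi_{r'}$. Inspection of $A_2$ shows:
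\begin{itemize}
\item[$(*)$] On a copy of $A_2$, $\pi_r$ is a function of $\pi_{r'}$ only if
$r\le r'$, and $\pi_r$ takes more than two values unless $r=0$.
\end{itemize}

The next proof adapts the usual proof of the canonical Ramsey theorem of Erd\H{o}s
and Rado \cite{er}.

\bigskip

{\sc Lemma 2.2}: {\em Let $n\ge1$ and $F:A_n\into\omega$. There are an embedding
$e:A_n\into A_n$, an equivalence relation $\sim$ on $\{0,\ldots,n\}$, and
$k_0,\ldots,k_n\le n$ such that $k_i=k_j$ whenever $i\sim j$, and
$$
F(e(i,s))=F(e(j,t))\iff i\sim j\text{ and }s\res k_i=t\res k_i .
$$}

{\it Proof}. Write $[H]^n$ for the set of increasing $n$-tuples from $H$. Ramsey's
theorem for $2n$-element sets gives an infinite $H\subseteq\omega$ that is
homogeneous in this sense: for $u,v\in[H]^n$, the truth of $F(i,u)=F(j,v)$ depends
only on $i$, $j$ and the relative order of the entries of $u$ and $v$. Let
$i\sim j$ iff $F(i,u)=F(j,u)$ for all $u\in[H]^n$. Let $k_i$ be the least $k$ such
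that, for $u\in[H]^n$, the value $F(i,u)$ depends only on $u\res k$. Clearly
$i\sim j$ implies $k_i=k_j$.

Choose a one-to-one $h:\omega^{\le n}\into H$ that increases as sequences are
extended and whose range does not contain two consecutive elements of $H$. Let
$$
\hat s=\langle h(s\res1),\ldots,h(s\res n)\rangle\in[H]^n
\quad\text{and}\quad e(i,s)=\langle i,\hat s\rangle .
$$
Since $\hat s\res k=\hat t\res k$ iff $s\res k=t\res k$, the map $e$ is an embedding
and the implication from right to left holds.

Conversely, suppose that $F(i,\hat s)=F(j,\hat t)$, and let $k\le n$ be greatest
such that $s\res k=t\res k$. If $k<\ell\le n$, then $\hat s_\ell$ is not an entry
of $\hat t$. Replacing it by the next element of $H$ preserves the relative order
of all the entries, so it does not change $F(i,\hat s)$. By homogeneity,
$F(i,\cdot)$ agrees on any two members of $[H]^n$ that differ only in position
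$\ell$. Any two members of $[H]^n$ with the same first $k$ entries can be changed
into a common one by raising their entries in positions $n,n-1,\ldots,k+1$ in turn.
Hence $k_i\le k$. It follows that $s\res k_i=t\res k_i$ and
$F(i,\hat t)=F(i,\hat s)=F(j,\hat t)$. By homogeneity, $i\sim j$. \qed

\bigskip

{\sc Theorem 2.3}: {\em If $1\le m<\omega$, then there is $n<\omega$ such that
$\aca$ proves that every $F:A_n\into\omega$ is canonical on some copy of $A_m$.}

\bigskip

{\it Proof}. Choose $n$ so that every coloring of the pairs from $\{0,\ldots,n\}$
with $8$ colors has a homogeneous set of size $2m+3$. Given $F$, apply Lemma~2.2.
Replacing $F$ by $F\circ e$, we can assume that $e$ is the identity. Color each
pair $i<j$ by the truth values of $i\sim j$, $k_j\le i$ and $j\le k_i$, and list a
homogeneous set as
$$
\ell_0<i_0<\ell_1<i_1<\cdots<\ell_m<i_m<\ell_{m+1}.
$$
For $s\in\omega^m$, let $s'\in\omega^n$ have $s_1,\ldots,s_m$ in positions
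$\ell_1,\ldots,\ell_m$ and zeros elsewhere. Then $e'(p,s)=\langle i_p,s'\rangle$
defines an embedding $e':A_m\into A_n$. By homogeneity, one of the following holds
for all $p\le m$ at once:
$$
(1)\ k_{i_p}\le\ell_0;\qquad (2)\ \ell_p<k_{i_p}<\ell_{p+1};\qquad
(3)\ \ell_{m+1}\le k_{i_p}.
$$
The part of $s$ that appears in $s'\res k_{i_p}$ is, respectively, nothing,
$s\res p$, or all of $s$. If the $i_p$ are pairwise inequivalent, then $F\circ e'$
is therefore canonical with type $\ba$, $\bb$ or $1$, respectively. Otherwise, they
are all equivalent. Then $k_{i_0}=k_{i_1}$, which excludes (2), and $F\circ e'$ has
type $0$ in case (1) and type $\bc$ in case (3).

For fixed $m$ and $n$, this proof and that of Lemma~2.2 use only arithmetical
comprehension and Ramsey's theorem for the standard exponent $2n$. The latter is
provable in $\aca$ \cite[\S III.7]{sim}. \qed

\section{Proving Theorem~3}

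Suppose that $\MM\prec_{\sf mix}\NN$ and $\Lt(\NN/\MM)\cong\pent$. Let
$\cA,\cB,\cC$ be the models corresponding to $\ba,\bb,\bc$, so that $B\cap C=M$.
Choose
$$
a\in A\setminus M,\qquad b\in B\setminus A,\qquad c\in C\setminus M.
$$
These elements generate $\cA,\cB,\cC$, respectively, over $\MM$. Since
$\cA\vee\cC=\NN$, there is an $\MM$-function $f$ such that
$$
b=f(a,c).
$$
We prove four short claims and then apply Lemma~1.2.

\medskip

(1) {\em $A\subseteq\overline M\subseteq B$.}

\smallskip

Since the extension is mixed, $\overline M$ is $A$, $B$ or $C$. Suppose that it is
$C$. The least $z$ such that $f(a,z)=b$ is in $B$, and it is also in $C$ because
$z\le c$. Then $z\in M$, so $b=f(a,z)\in A$, a contradiction.

\medskip

By (1), we can fix $n\in M$ such that $a<n$. In $\NN$, let
$$
S=\{f(i,c):i<n\}.
$$
Then $b\in S$, $|S|\le n$, and the code of $S$ is in $C$.

\medskip

(2) {\em Every element of $M$ is less than $b$.}

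\smallskip

Suppose that $b\le m\in M$. The sequence $s=\langle\min(f(i,c),m):i<n\rangle$ is in
$C$. Its code is bounded in terms of $m$ and $n$, so $s\in\overline M\subseteq B$.
Then $s\in M$, so $b=s_a\in A$, a contradiction.

\medskip

(3) {\em $\cB\prec_{\sf end}\NN$.}

\smallskip

Otherwise $\overline B=N$, so $c\in\overline B$. Also $b\le\max S\in C$. Lemma~1.1
gives $z\in B\cap C=M$ with $z\ge b$, contradicting (2).

\medskip

(4) {\em $S\cap B$ is unbounded in $B$.}

\smallskip

Otherwise, by (3), $S\cap B=S\cap[0,d]$ for some $d\in B$, so this set has a
greatest element $u\ge b$. By (2), $u\in B\setminus M$, and hence $u\notin C$. In
particular $u\ne\max S$. Let $v$ be the next element of $S$. Since $v\notin B$, the
model $\MM(v)$ is $\cC$ or $\NN$, so $g(v)=c$ for some $\MM$-function $g$. All
earlier elements of $S$ are in $B$, so $g$ maps them into $B$, whereas $c\notin B$.
Thus
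$$
v=\min\{x\in S:g(x)=c\}\in C.
$$
But then $u$, the predecessor of $v$ in $S$, is in $C$, a contradiction.

\medskip

Now let $P=S\cup[0,b]$. By (2), $P\cap B$ includes $M\cup\{b\}$, so it generates
$\cB$. By (4), it is unbounded in $B$. By (3), $\cB\prec_{\sf end}\NN$, and
$|P|\in B$ because $|P|\le n+b+1$. This contradicts Lemma~1.2 and proves
Theorem~3. \qed

\bigskip

Claims (1)--(3) are known restrictions on ranked pentagons. They are instances of
the Gaifman Condition, of \cite[Thm.~4.6.1]{ksbook} and of the Blass Condition,
respectively; see \cite[Prop.~1.5]{sch}.

The finiteness of the language was used just once, to define $\Delta_0$
satisfaction in Lemma~1.2. Thus Theorem~3 remains true when finitely many
predicates, with induction, are added to \pa.

\section{Proving Theorem~4}

As in \cite[\S4]{sch}, we work in a recursively saturated model of $\aca$. Let
$\MM$ be countable and recursively saturated. Then $\MM$ is chronically resplendent
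\cite[Chap.~15]{kaye}: any recursive theory in a finite extension of its language
that is consistent with $\Th(\MM)$ holds in some recursively saturated expansion of
$\MM$. Apply this to the theory saying that the sections of a new binary relation
form a model of $\aca$. That theory is consistent with $\Th(\MM)$, since the
sections could be the definable subsets of $M$. We obtain a recursively saturated
$(\MM,\XX)\models\aca$ with $\XX=\{U_0,U_1,\ldots\}$ countable. Then
$\MM^*=(\MM,U_0,U_1,\ldots)$ is a model of $\pa^*$ whose definable sets are exactly
those in $\XX$.

Interpret Definition~2.1 in $(\MM,\XX)$, so that sequences are coded in $\MM$ and
embeddings belong to $\XX$. Fix a nonstandard $\nu\in M$. Call a subset $X\in\XX$
of $A_\nu$ {\bf large} if it includes a copy of $A_m$ for every standard $m$. The
set $A_\nu$ itself is large.

\bigskip

{\sc Lemma 4.1}: {\em If $X$ is large and $F:M\into M$ is in $\XX$, then $F$ is
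canonical on some large $Y\subseteq X$.}

\bigskip

{\it Proof}. For $m<\omega$, consider the condition ``$Y\subseteq X$, $F$ is
canonical on $Y$, and $Y$ includes a copy of $A_m$''. Each of these conditions
implies the earlier ones. Each can be satisfied, by applying Theorem~2.3 to a copy
of a suitable $A_n$ inside $X$. By recursive saturation, some $Y\in\XX$ satisfies
them all. \qed

\bigskip

Since $\XX$ is countable, there are large sets $X_0\supseteq X_1\supseteq\cdots$
such that every $F:M\into M$ in $\XX$ is canonical on some $X_k$. By $(*)$, a
characteristic function that is canonical on $X_k$ is constant there. So the $X_k$
generate a complete type over $\MM^*$. Let $\NN^*=\MM^*(z)$, where $z$ realizes
this type, and let $\MM^*_r=\MM^*(\pi_r(z))$ for $r\in\pent$.

Every element of $N$ is $F(z)$ for some $F\in\XX$. If $F$ has type $r$ on $X_k$,
then $F$ and $\pi_r$ are definable functions of each other on $X_k$, so
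$\MM^*(F(z))=\MM^*_r$. Every intermediate model is a directed union of models of
this form, and hence is itself one of the $\MM^*_r$. Moreover,
$\MM^*_r\prec\MM^*_{r'}$ iff $\pi_r$ is a definable function of $\pi_{r'}$ on some
$X_k$. By $(*)$, this holds iff $r\le r'$. Therefore
$\Lt(\NN^*/\MM^*)\cong\pent$.

The element $\pi_\ba(z)\le\nu$ is not in $M$, so $\NN^*$ is not an end extension.
For each $k$ there is an embedding $e$ of $A_1$ with range inside $X_k$, and
$x\mapsto\pi_\bc(e(0,\langle x\rangle))$ is a definable one-to-one function on $M$.
So $\pi_\bc$ is unbounded on every $X_k$, and $\pi_\bc(z)$ exceeds every element of
$M$. Hence $\MM^*\prec_{\sf mix}\NN^*$, and Theorem~4 is proved. \qed

\begin{thebibliography}{99}

\bibitem{aq} A. Abdul-Quader, Every finite lattice is a substructure lattice of a
model of \pa, arXiv:2612.27406 (2026).

\bibitem{ak} A. Abdul-Quader and R. Kossak, The lattice problem for models of \pa,
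{\em Bull. Symb. Log.} 32 (2026), 259--286.

\bibitem{blass} A. Blass, The intersection of nonstandard models of arithmetic,
{\em J. Symb. Log.} 37 (1972), 103--106.

\bibitem{er} P. Erd\H{o}s and R. Rado, A combinatorial theorem, {\em J. London
Math. Soc.} 25 (1950), 249--255.

\bibitem{ks84} M. Kaufmann and J. H. Schmerl, Saturation and simple extensions of
models of Peano arithmetic, {\em Ann. Pure Appl. Logic} 27 (1984), 109--136.

\bibitem{ks87} M. Kaufmann and J. H. Schmerl, Remarks on weak notions of saturation
in models of Peano arithmetic, {\em J. Symb. Log.} 52 (1987), 129--148.

\bibitem{kaye} R. Kaye, {\em Models of Peano Arithmetic}, Oxford Logic Guides 15,
Oxford University Press, 1991.

\bibitem{kp} L. A. S. Kirby and J. B. Paris, Initial segments of models of Peano's
axioms, in {\em Set Theory and Hierarchy Theory V}, Lecture Notes in Math. 619,
Springer, 1977, 211--226.

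\bibitem{kos} R. Kossak, Models with the $\omega$-property, {\em J. Symb. Log.} 54
(1989), 177--189.

\bibitem{ksbook} R. Kossak and J. H. Schmerl, {\em The Structure of Models of Peano
Arithmetic}, Oxford Logic Guides 50, Oxford University Press, 2006.

\bibitem{pk} J. B. Paris and L. A. S. Kirby, $\Sigma_n$-collection schemas in
arithmetic, in {\em Logic Colloquium '77}, North-Holland, 1978, 199--209.

\bibitem{sch86} J. H. Schmerl, Substructure lattices of models of Peano arithmetic,
in {\em Logic Colloquium '84}, North-Holland, 1986, 225--243.

\bibitem{sch} J. H. Schmerl, The pentagon as a substructure lattice of models of
Peano arithmetic, {\em J. Symb. Log.} 90 (2025), 1078--1097; arXiv:1910.05284.

\bibitem{sim} S. G. Simpson, {\em Subsystems of Second Order Arithmetic}, 2nd ed.,
Cambridge University Press, 2009.

\bibitem{wil} A. J. Wilkie, On models of arithmetic having non-modular substructure
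lattices, {\em Fund. Math.} 95 (1977), 223--237.

\end{thebibliography}

\end{document}
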